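# Rough calculus for non-commutative fractional Brownian motion in the full range $H>1/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deya and Schott constructed $\int P(X)\,dX\,Q(X)$ in operator norm for polynomials $P,Q$ and a semicircular fractional Brownian motion $X$ with Hurst index $H>1/3$. We extend this to every $H\in(1/4,1/2]$, to $C^5$ integrands, to nonlinear differential equations, and to $q$-Gaussian noise with $-1<q<1$. Piecewise linear approximations converge in operator norm at rate $(\text{mesh})^{2H-1/2}$. The rate and the threshold $1/4$ are optimal for every polynomial integrand that is not an exact differential. The main step is an operator-norm bound for iterated integrals with arbitrary insertions from the past.

## 1. Introduction

### Previous results

Let $X$ be the semicircular ($q=0$) fractional Brownian motion, and let $X^{(n)}$ be its dyadic linear interpolation. For $H>1/2$, Young integration applies. For $H<1/2$, Deya and Schott [DS3, Propositions 2.8, 2.9, 2.11] proved the following.

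* For $H>1/4$, the area $\mathbb X_{st}[U]=\lim_n\int_s^t(X^{(n)}_u-X^{(n)}_s)\,U\,dX^{(n)}_u$ exists when $U$ is a polynomial in $(X_r)_{r\le s}$.
* For $H>1/3$ and polynomials $P,Q$, the integrals $\int_s^tP(X^{(n)})\,dX^{(n)}Q(X^{(n)})$ converge in norm. The error is $O(2^{-n\varepsilon}|t-s|^{H-\varepsilon})$ for $\varepsilon<(3H-1)/2$.
* For $H\le1/4$, the integral $\int_0^1X^{(n)}dX^{(n)}$ does not converge.

They left open the range $1/4<H\le1/3$, non-polynomial integrands, and $q\ne0$. They also doubted the bound
$$\|\mathbb X_{st}[U]\|\le C|t-s|^{2\gamma}\|U\|\qquad(\gamma>1/3),\tag{1}$$
which their theory of differential equations [DS1] requires of a *product Lévy area*.

The other closest results that I know are these.

* For $H>1/4$, [DS4] constructs a Skorohod integral, which is an $L^2$ object.
* For $H=1/2$, a product Lévy area exists when $q=0$ [BiS, DS1] and when $0\le q<1$ [DS2]. The case $q<0$ is left open in [DS2].
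* Chandra, Hairer and Peev [CHP] develop regularity structures for $q$-Gaussian noise and solve equations driven by $q$-Brownian motion for all $|q|<1$. They use a norm stronger than the operator norm, their coefficients are analytic, and their solutions are local in time.
* Itô equations in $L^p$ driven by $q$-Brownian motion are treated in [JKN]. The algebra of higher product iterated integrals of smooth paths is studied in [BG].

### What is new

For all $q\in(-1,1)$ and $H\in(1/4,1/2]$ we prove the following.

1. The product iterated integrals of orders two and three exist as bounded multilinear maps on the past von Neumann algebra (Theorem A). In particular the inequality in (1) holds with $\gamma=H$. This also answers the question in [DS2].
2. Equations such as $dY=\sum_lf_l(Y)\,dX\,g_l(Y)$, with bounded non-analytic coefficients, have unique global solutions (Theorem B).
3. The integration theorem of [DS3] holds in this whole range, for $C^5$ functions, and with the larger exponent $\varepsilon=2H-1/2$ (Theorem C).

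Theorem D shows that neither this exponent nor the condition $H>1/4$ can be improved. For comparison, for classical fractional Brownian motion the threshold $1/4$ is due to Coutin and Qian [CQ], and rates below $2H-1/2$ are due to Friz and Riedel [FR].

## 2. Setting and statements

### $q$-Gaussian variables

Fix $q\in(-1,1)$ and put $\kappa=2/\sqrt{1-|q|}$. For a real Hilbert space $\mathcal K$, the von Neumann algebra $\Gamma_q(\mathcal K)$ is generated by self-adjoint operators $G(g)$ depending linearly on $g\in\mathcal K$. It has a faithful normal trace $\varphi$ with
$$\varphi(G(g_1)\cdots G(g_n))=\sum_\rho q^{\operatorname{cr}(\rho)}\prod_{\{a,b\}\in\rho}\langle g_a,g_b\rangle.\tag{2}$$
Here $\rho$ runs over the pairings of $\{1,\dots,n\}$, and $\operatorname{cr}$ counts crossings. We use three standard facts [BS, BKS].

* **(F1)** $\|G(g)\|\le\kappa\|g\|$. Applied with $|q|$ in place of $q$, this gives $\sum_\rho|q|^{\operatorname{cr}(\rho)}\le\kappa^n$.
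* **(F2)** $\|A\|=\lim_p\varphi((A^*A)^p)^{1/2p}$. Hence applying one isometry to all the vectors in a polynomial preserves its norm.
* **(F3)** If $A$ is a polynomial of degree at most $k$ with degree-$k$ part $\sum_jc_jG(g_{j1})\cdots G(g_{jk})$, then
$$\|A\|_2:=\varphi(A^*A)^{1/2}\ge c_{q,k}\Big\|\sum_jc_j\,g_{j1}\otimes\dots\otimes g_{jk}\Big\|,\qquad c_{q,k}>0.$$
This is the strict positivity of the $q$-Fock inner product on level $k$.

Unadorned norms of tensors are the usual Hilbert norms.

### The process

Fix $H\in(0,1/2]$, $T>0$ and $d\ge1$, and put
$$\beta=2H-\tfrac12.$$
In the real space $\mathcal H=L^2(\mathbb R)$ consider the Mandelbrot–Van Ness kernels [MvN]
$$x_t(r)=c_H\big[(t-r)^{H-1/2}\mathbf 1_{r<t}-(-r)^{H-1/2}\mathbf 1_{r<0}\big],\qquad t\ge0.$$
They satisfy $\langle x_s,x_t\rangle=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. For $J=[s,t]$ write $x_J=x_{st}=x_t-x_s$, so that $\|x_J\|=|J|^H$.

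Let $\mathcal M=\Gamma_q(\mathcal H\otimes\mathbb R^d)$ and $G_i(h)=G(h\otimes e_i)$. The $d$-dimensional $q$-fractional Brownian motion is $X^i_t=G_i(x_t)$. The process of [DS3] is the case $q=0$, $d=1$. By (F2), the $C^*$-algebra generated by $X$ does not depend on this choice of realization.

Let $P_s$ be multiplication by $\mathbf 1_{(-\infty,s]}$ and let $Q_s=1-P_s$. Let $\mathcal M_s$ be the von Neumann algebra generated by all $G_i(P_sh)$. It contains $X^i_r$ for $r\le s$. Put $\mathcal M_\infty=\mathcal M$.

### Product iterated integrals

Write $\mathcal H^{\odot k}$ for the algebraic tensor power. Given a permutation $\sigma$ of $\{1,\dots,k\}$ and $\mathbf i\in\{1,\dots,d\}^k$, define $K^{\sigma,\mathbf i}$, linearly in $K\in\mathcal H^{\odot k}$, by
$$(h_1\otimes\dots\otimes h_k)^{\sigma,\mathbf i}[U_1,\dots,U_{k-1}]=G_{i_1}(h_{\sigma(1)})\,U_1\,G_{i_2}(h_{\sigma(2)})\cdots U_{k-1}\,G_{i_k}(h_{\sigma(k)}).$$
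Set
$$|\!|\!|K|\!|\!|_s=\max_{\sigma,\mathbf i}\ \sup\big\{\|K^{\sigma,\mathbf i}[U_1,\dots,U_{k-1}]\|:\ U_j\in\mathcal M_s,\ \|U_j\|\le1\big\}.$$
This norm increases with $s$ and is invariant under permutations of the tensor factors, which we call *legs*. An element of the completion is a finite family of bounded multilinear maps $\mathcal M_s^{k-1}\to\mathcal M$.

For a partition $\pi$ with mesh $|\pi|$, let $x^\pi$ and $X^\pi$ be the linear interpolations. For $s\le t$ in $\pi$ put
$$S^k_{st}(\pi)=\int_{s<u_1<\dots<u_k<t}dx^\pi_{u_1}\otimes\dots\otimes dx^\pi_{u_k}\in\mathcal H^{\odot k}.$$
The maps $S^k_{st}(\pi)^{\sigma,\mathbf i}$ are the integrals $\int dX^\pi U_1\,dX^\pi\cdots U_{k-1}\,dX^\pi$, with all possible orderings of the times.

Constants $C$ may depend on $q,H,d,T$ and on the coefficients under consideration. They never depend on partitions, times or initial conditions.

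**Theorem A.** *Let $1/4<H\le1/2$, $0\le s<t\le T$ and $k\le3$. As the mesh of a partition $\pi$ of $[s,t]$ tends to $0$, $S^k_{st}(\pi)$ converges for $|\!|\!|\cdot|\!|\!|_s$ to a limit $\mathbf x^k_{st}$. For every $\pi$,*
$$|\!|\!|\mathbf x^k_{st}|\!|\!|_s\le C(t-s)^{kH},\qquad|\!|\!|\mathbf x^k_{st}-S^k_{st}(\pi)|\!|\!|_s\le C|\pi|^\beta(t-s)^{kH-\beta}.$$
*In particular, for $d=1$ and $U\in\mathcal M_s$, the area $\mathbb X_{st}[U]=(\mathbf x^2_{st})^{\mathrm{id}}[U]\in\mathcal M_t$ satisfies $\|\mathbb X_{st}[U]\|\le C(t-s)^{2H}\|U\|$ and Chen's identity*
$$\mathbb X_{st}[U]-\mathbb X_{su}[U]-\mathbb X_{ut}[U]=(X_u-X_s)U(X_t-X_u),\qquad s<u<t.$$

Since the limit is in norm, $\mathbb X_{st}$ also maps $C^*(1,X_r:r\le s)$ into $C^*(1,X_r:r\le t)$. For $H>1/3$ it is therefore a product Lévy area in the sense of [DS1, Definition 4.4].

### Differential equations

Let $\mathbf F_4$ be the class of functions $f(u)=\int e^{i\xi u}\mu_f(d\xi)$, where $\mu_f$ is a complex measure with $\int(1+|\xi|)^4|\mu_f|(d\xi)<\infty$. It contains the constants. By Plancherel and Cauchy–Schwarz, it also contains all compactly supported $C^5$ functions.

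Let $E$ and $E_s$ be the real Banach spaces of $m$-tuples of self-adjoint elements of $\mathcal M$ and $\mathcal M_s$. A *coefficient* is a map $y\mapsto f_1(y^{a_1})\cdots f_n(y^{a_n})$ on $E$ with all $f_j\in\mathbf F_4$. Given finitely many coefficients $F_{al},F'_{al}$, consider
$$dY^a=\sum_lF_{al}(Y)\,dX^{i_l}\,F'_{al}(Y),\qquad a=1,\dots,m.\tag{3}$$
Put $V_h(y)^a=\sum_lF_{al}(y)G_{i_l}(h)F'_{al}(y)$. We assume that these elements are self-adjoint, so that $V_h:E\to E$. Define $V_K$, linearly in $K$, by
$$V_{h_1\otimes\dots\otimes h_k}(y)=DV_{h_2\otimes\dots\otimes h_k}(y)[V_{h_1}(y)].$$
By Lemma 4 below, $K\mapsto V_K|_{E_s}$ is continuous for $|\!|\!|\cdot|\!|\!|_s$. We can thus define
$$\Xi_{st}=V_{\mathbf x^1_{st}}+V_{\mathbf x^2_{st}}+V_{\mathbf x^3_{st}}:E_s\to E_t.$$
Following Davie [Da], a *solution* of (3) is a path with $Y_t\in E_t$ such that $\|Y_t-Y_s-\Xi_{st}(Y_s)\|=O((t-s)^\nu)$, uniformly in $s<t$, for some $\nu>1$.

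**Theorem B.** *Let $1/4<H\le1/2$ and $y\in E_0$. Equation (3) has a unique solution $Y$ on $[0,T]$ with $Y_0=y$, and one can take $\nu=4H$. For any partition $\pi$ of $[0,T]$, let $Y^\pi$ solve the ordinary differential equation driven by $X^\pi$ with $Y_0^\pi=y$. Then for $0\le s<t\le T$,*
$$\|(Y-Y^\pi)_t-(Y-Y^\pi)_s\|\le C|\pi|^\beta(t-s)^{H-\beta}.$$

### The integral and its optimality

In the next two theorems $d=1$. For $f,g\in C^5(\mathbb R;\mathbb C)$ put
$$\omega_{h_1\otimes\dots\otimes h_k}(y)=D_y^{k-1}\big(f(y)G(h_k)g(y)\big)[G(h_1),\dots,G(h_{k-1})],\qquad k\le3,$$
and extend by linearity and continuity, as for $V_K$.

**Theorem C.** *Let $1/4<H\le1/2$ and $f,g\in C^5(\mathbb R;\mathbb C)$. The limit*
$$\int_s^tf(X)\,dX\,g(X):=\lim_{|\Pi|\to0}\sum_{[u,v]\in\Pi}\ \sum_{k=1}^3\omega_{\mathbf x^k_{uv}}(X_u)$$
*over partitions $\Pi$ of $[s,t]$ exists in operator norm. For every partition $\pi$ of $[0,T]$,*
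$$\Big\|\int_s^tf(X)\,dX\,g(X)-\int_s^tf(X^\pi)\,dX^\pi g(X^\pi)\Big\|\le C|\pi|^\beta(t-s)^{H-\beta}.$$

When the integral of [DS3] is defined, the two agree, since they are limits of the same approximations.

**Theorem D.** *Let $0<H\le1/2$. Let $(c_{ab})_{a,b\ge0}$ be a finitely supported family of complex numbers, and put*
$$\mathcal J_n=\sum_{a,b}c_{ab}\int_0^1(X^{(n)})^a\,dX^{(n)}\,(X^{(n)})^b.$$
*If $c_{ab}$ depends only on $a+b$ (the exact case), then $\mathcal J_n$ does not depend on $n$. Otherwise there is $c>0$ such that, for all large $n$,*
$$\|\mathcal J_{n+1}-\mathcal J_n\|_2\ge c\,2^{-n\beta}.$$

So the exponent $\beta$ in Theorem C is optimal for every non-exact polynomial integrand. For $H\le1/4$, the sequence $\mathcal J_n$ converges, even in $L^2$, only in the exact case. In particular $\int_0^1P(X^{(n)})\,dX^{(n)}Q(X^{(n)})$ then fails to converge whenever $PQ$ is non-constant. This concerns the canonical approximations and does not exclude non-canonical integrals for $H\le1/4$.

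## 3. An insertion inequality

By (F1),
$$|\!|\!|h_1\otimes\dots\otimes h_k|\!|\!|_s\le\kappa^k\prod_j\|h_j\|,\qquad|\!|\!|P_sh\otimes K|\!|\!|_s\le\kappa\|P_sh\|\,|\!|\!|K|\!|\!|_s.\tag{4}$$
The second bound holds because $G_i(P_sh)\in\mathcal M_s$ can be merged with the neighbouring $U_j$.

For $k\le3$ and $K\in\mathcal H^{\odot k}$, let $C_{ab}K$ be the contraction of legs $a$ and $b$ by the inner product. Put
$$N(K)=\max\Big(\|K\|,\ \max_{a<b}\|C_{ab}K\|\Big).$$

**Lemma 1.** *If $k\le3$ and $K\in(Q_s\mathcal H)^{\odot k}$, then $|\!|\!|K|\!|\!|_s\le\kappa^kN(K)$.*

Without insertions this is an inequality of Haagerup–Bożejko type [Bo]. We use moments, as in [DS2, DS3]. The additional device is to absorb the crossings with the inserted operators into isometries. For a single pair this corresponds to the second quantization operator in [DM].

*Proof.* Let $\mathcal K_-=P_s\mathcal H\otimes\mathbb R^d$. Let $g_1,\dots,g_n\perp\mathcal K_-$, and let $W_1,\dots,W_n$ be polynomials in $G(\mathcal K_-)$. We claim that
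$$\varphi\big(G(g_1)W_1\cdots G(g_n)W_n\big)=\sum_\rho\lambda_\rho\prod_{\{a,b\}\in\rho}\langle g_a,g_b\rangle,\qquad|\lambda_\rho|\le|q|^{\operatorname{cr}(\rho)}\prod_j\|W_j\|,\tag{5}$$
where $\lambda_\rho$ does not depend on the $g_a$.

Expand the $W_j$ into monomials and apply (2). By orthogonality, a contributing pairing consists of a pairing $\rho$ of the $g_a$ and a pairing of the letters of the $W_j$.

Fix $\rho$. For a pair $e=\{a<b\}\in\rho$, let $\chi_e(j)=1$ if $a\le j<b$, and $\chi_e(j)=0$ otherwise. A pair joining a letter of $W_j$ to a letter of $W_l$ crosses $e$ exactly when $\chi_e(j)\ne\chi_e(l)$.

Choose unit vectors $u_0,u_1\in\mathbb R^2$ with $\langle u_0,u_1\rangle=q$, and put $v_j=\bigotimes_{e\in\rho}u_{\chi_e(j)}$. Then
$$\langle v_j,v_l\rangle=q^{\#\{e\in\rho\,:\,\chi_e(j)\ne\chi_e(l)\}},$$
which is exactly the weight of the crossings of such a pair with $\rho$.

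Let $W_j'$ be obtained from $W_j$ by replacing each $G(g)$ by $G(g\otimes v_j)$. By (2), the sum over the pairings of the letters of the $W_j$ is
$$\lambda_\rho=q^{\operatorname{cr}(\rho)}\varphi(W_1'\cdots W_n').$$
Since $\|v_j\|=1$, (F2) gives $\|W_j'\|=\|W_j\|$. This proves (5).

Now let $A=K^{\sigma,\mathbf i}[U_1,\dots,U_{k-1}]$, where the $U_j$ are polynomials in $G(\mathcal K_-)$ of norm at most $1$. By (5) and multilinearity,
$$\varphi((A^*A)^p)=\sum_\rho\lambda_\rho\,K_\rho,$$
with $\rho$ running over the pairings of $2pk$ points. Here $K_\rho=0$ if $\rho$ joins two different labels $i_a$. Otherwise $K_\rho$ is the full contraction of $2p$ copies of $K$ along $\rho$.

To bound $K_\rho$, first perform the contractions within each copy. There is at most one per copy, so this leaves $2p$ tensors of norm at most $N(K)$. Then merge these tensors one at a time, contracting all legs that join the next tensor to those already merged. By Cauchy–Schwarz, the Hilbert norm is submultiplicative under each merger. Hence $|K_\rho|\le N(K)^{2p}$.

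By (F1), $\varphi((A^*A)^p)\le\kappa^{2pk}N(K)^{2p}$, and (F2) gives $\|A\|\le\kappa^kN(K)$. Finally, by Kaplansky's density theorem, every element of the unit ball of $\mathcal M_s$ is a strong limit of polynomials of norm at most $1$. Multiplication is strongly continuous on bounded sets, so the bound passes to the limit. ∎

## 4. Proof of Theorem A

**Lemma 2.** *Let $0<H\le1/2$, and let $J_1,\dots,J_n\subset[0,T]$ be intervals with disjoint interiors.*

*(a) We have $\sum_{l\ne j}|\langle x_{J_j},x_{J_l}\rangle|\le|J_j|^{2H}$. Consequently, for vectors $\xi_j$ in any Hilbert space,*
$$\Big\|\sum_jx_{J_j}\otimes\xi_j\Big\|^2\le2\sum_j|J_j|^{2H}\|\xi_j\|^2.$$

*(b) If all $J_j\subset[s,t]$, then $\sum_j\|P_sx_{J_j}\|\le C(t-s)^H$.*

*Proof.* (a) By adding intervals, we may assume that the $J_j$ partition $[0,T]$. For $a\le b\le c\le e$, concavity of $u^{2H}$ gives
$$2\langle x_{ab},x_{ce}\rangle=(e-a)^{2H}+(c-b)^{2H}-(c-a)^{2H}-(e-b)^{2H}\le0.$$
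Moreover,
$$2\langle x_{ab},x_t\rangle=b^{2H}-a^{2H}+|t-a|^{2H}-|t-b|^{2H},\tag{6}$$
which is non-negative for $t=T$. So the Gram matrix of the $x_{J_j}$ has non-positive off-diagonal entries and non-negative row sums. This is the first claim. The second follows from $2|\langle\xi_j,\xi_l\rangle|\le\|\xi_j\|^2+\|\xi_l\|^2$.

(b) For $u>s$, the derivative of $u\mapsto P_sx_u$ is the function $c_H(H-\frac12)(u-r)^{H-3/2}\mathbf 1_{r\le s}$. Its norm is at most $C(u-s)^{H-1}$. Integrate over $[s,t]$. ∎

Part (b) expresses the familiar smoothness of the conditional mean of fractional Brownian motion, used for instance in [HL]. From now until the end of Section 5, assume $1/4<H\le1/2$, so that $0<\beta\le H$.

**Lemma 3.** *Let $\pi$ be a partition of $[s,t]$, let $\ell=t-s$ and let $\eta\le\ell$. Suppose $\pi'$ is obtained by inserting one point into each of some cells of $\pi$, all of length at most $\eta$. Then for $k=2,3$,*
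$$|\!|\!|S^k_{st}(\pi')-S^k_{st}(\pi)|\!|\!|_s\le C\eta^\beta\ell^{kH-\beta}.$$

*Proof.* Let $I=[I^-,I^+]$ range over the divided cells, and put $\theta=\eta^\beta\ell^{1/2}$. Since $1/4<H\le1/2$,
$$\Big(\sum_I|I|^{4H}\Big)^{1/2}\le\theta,\qquad\eta^H\ell^H\le\theta.\tag{7}$$
We must prove the bound $C\theta\ell^{(k-2)H}$.

Let $y_I,z_I$ be the increments of $x$ over the two parts of $I$. By Chen's identity, the signature $(1,S^1,S^2,\dots)$ of a piecewise linear path is the product of the tensor exponentials of its increments. The difference $e^{y_I}\otimes e^{z_I}-e^{y_I+z_I}$ vanishes in degrees $0$ and $1$. In degree $2$ it equals
$$a_I=\tfrac12(y_I\otimes z_I-z_I\otimes y_I).$$
In degree $3$ it is a fixed linear combination $b_I$ of tensor products of three factors from $\{y_I,z_I\}$. Telescoping gives
$$S^2_{st}(\pi')-S^2_{st}(\pi)=\sum_Ia_I,$$
$$S^3_{st}(\pi')-S^3_{st}(\pi)=\sum_Ib_I+\sum_Ix_{sI^-}\otimes a_I+\sum_Ia_I\otimes x_{I^+t}.$$

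Call the legs of $a_I$ and $b_I$ *short*. They have norm at most $|I|^H$. Call the legs $x_{sI^-}$ and $x_{I^+t}$ *long*. They have norm at most $\ell^H$. In each of the four sums, insert $1=P_s+Q_s$ on every leg. There are three kinds of terms.

*Case 1: some short leg carries $P_s$.* Use the triangle inequality, the first bound in (4), and Lemma 2(b) on that leg. There is at least one other short leg, so the result is at most $C\ell^H\eta^H\ell^{(k-2)H}$. By (7) this is at most $C\theta\ell^{(k-2)H}$.

*Case 2: every leg carries $Q_s$.* By Lemma 1 it suffices to bound $N$. For the Hilbert norm, discard the projections and apply Lemma 2(a) to a short leg. By (7), the result is at most $C\theta\ell^{(k-2)H}$.

The contraction of the two legs of $Q_s^{\otimes2}a_I$ vanishes by antisymmetry. Every other contraction occurs for $k=3$ and leaves one short leg uncontracted. It is thus a bounded number of sums of the form $Q_s\sum_I\lambda_Iy_I$ or $Q_s\sum_I\lambda_Iz_I$, with scalars $|\lambda_I|\le C|I|^H\ell^H$. By Lemma 2(a) and (7), these have norm at most $C\theta\ell^H$.

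This argument applies equally to any subfamily of the cells $I$.

*Case 3: the long leg carries $P_s$ and both short legs carry $Q_s$.* Write the long leg as a sum of increments over cells $J$ of $\pi$, and exchange the sums:
$$\sum_IP_sx_{sI^-}\otimes Q_s^{\otimes2}a_I=\sum_JP_sx_J\otimes\sum_{I\text{ to the right of }J}Q_s^{\otimes2}a_I.$$
By Case 2, each inner sum has $|\!|\!|\cdot|\!|\!|_s$-norm at most $C\theta$. The second bound in (4) and Lemma 2(b) then give $C\theta\ell^H$. The sum with $x_{I^+t}$ is treated in the same way. ∎

*Proof of Theorem A.* The case $k=1$ is trivial, since $S^1_{st}(\pi)=x_{st}$.

Let $\pi\subset\pi'$ be any partitions of $[s,t]$. We refine $\pi$ to $\pi'$ in rounds. Call a cell *unfinished* if it is not a cell of $\pi'$. In one round, choose in each unfinished cell a cell of $\pi'$ containing its midpoint. Insert the left endpoints of the chosen cells, and then their right endpoints, skipping points already present.

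Each round consists of two refinements as in Lemma 3, and it at least halves the maximal length of an unfinished cell. So in round $j=0,1,\dots$ we may take $\eta=2^{-j}|\pi|$, and we reach $\pi'$ after finitely many rounds. Since $\beta>0$, summing gives
$$|\!|\!|S^k_{st}(\pi')-S^k_{st}(\pi)|\!|\!|_s\le C|\pi|^\beta(t-s)^{kH-\beta}.\tag{8}$$
For $\pi=\{s,t\}$ we have $S^k_{st}(\pi)=x_{st}^{\otimes k}/k!$. Hence (4) and (8) give, for every $\pi'$,
$$|\!|\!|S^k_{st}(\pi')|\!|\!|_s\le C(t-s)^{kH}.\tag{9}$$

Comparing two partitions with their common refinement proves convergence. The two estimates follow from (8) and (9). Chen's identity holds for partitions containing $u$, and it passes to the limit because $\mathcal M_s\subset\mathcal M_u$. ∎

## 5. Proofs of Theorems B and C

We adapt the discrete method of Davie [Da] and the flow viewpoint of Bailleul [Ba]. The extra constraint is that the estimates over $[s,t]$ hold only at points of $E_s$ and in directions from $E_s$.

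Write $C^j_b(E_s)$ for the space of maps $E_s\to E$ with bounded continuous Fréchet derivatives of orders $0,\dots,j$.

**Lemma 4.** *For $1\le k\le4$, $K\in\mathcal H^{\odot k}$ and $0\le s\le\infty$, we have $\|V_K\|_{C_b^{5-k}(E_s)}\le C|\!|\!|K|\!|\!|_s$. If $K\in(P_t\mathcal H)^{\odot k}$, then $V_K(E_t)\subset E_t$.*

*Proof.* For self-adjoint $y$ and $v$, Duhamel's formula reads
$$D_y(e^{i\xi y})[v]=i\xi\int_0^1e^{i\alpha\xi y}\,v\,e^{i(1-\alpha)\xi y}\,d\alpha.$$
Let $k+j\le5$. Insert the Fourier representations of the coefficients, and apply this formula and the Leibniz rule repeatedly. Each component of $D^jV_{h_1\otimes\dots\otimes h_k}(y)[v_1,\dots,v_j]$ becomes a finite sum of integrals
$$\int U_0\,(h_1\otimes\dots\otimes h_k)^{\sigma,\mathbf i}[U_1,\dots,U_{k-1}]\,U_k\ d\mu.$$
The $U_r$ are products of unitaries $e^{i\lambda y^a}$ and components of $v_1,\dots,v_j$, and each $v_l$ occurs exactly once in total.

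The measure $\mu$ is a product of measures $\mu_f$ and Lebesgue measures on $[0,1]$, multiplied by a density. There have been $k-1+j\le4$ differentiations, so this density is bounded by a monomial of degree at most $4$ in the absolute values of the Fourier variables. Hence $\mu$ has finite total variation, which also justifies the differentiations and gives continuity.

Neither $\mu$ nor the $U_r$ depend on $h_1,\dots,h_k$. So the same formula holds with $K$ in place of $h_1\otimes\dots\otimes h_k$. If $y,v_1,\dots,v_j\in E_s$, then all $U_r$ lie in $\mathcal M_s$. Both claims follow. ∎

We also need the standard discrete sewing lemma. Write $\delta R_{sut}=R_{st}-R_{su}-R_{ut}$.

**Lemma 5.** *Let $R_{st}$ be defined for $s<t$ in a finite subset of $\mathbb R$, with values in a normed space, and let $\nu>1$. Suppose that $\|R_{st}\|\le a(t-s)^\nu$ for consecutive points, and that $\|\delta R_{sut}\|\le b(t-s)^\nu$ for all $s<u<t$. Then $\|R_{st}\|\le(a+2^\nu\zeta(\nu)b)(t-s)^\nu$ for all $s<t$.*

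*Proof.* A partition of $[s,t]$ into $n\ge2$ cells has an interior point whose two neighbours are at most $2(t-s)/(n-1)$ apart. Removing it changes the sum of $R$ over the cells by at most $b(2(t-s)/(n-1))^\nu$. Remove all interior points in this way. The initial sum has norm at most $a(t-s)^\nu$. ∎

### Proof of Theorem B

Fix partitions $\pi\subset\tilde\pi$ of $[0,T]$. Put $\epsilon=|\pi|^\beta$ if $\tilde\pi\ne\pi$, and $\epsilon=0$ otherwise. Put
$$\gamma=4H-\beta=2H+\tfrac12>1.$$
In Steps 1–4 all times belong to $\pi$, and $\ell=t-s$. A tilde denotes the corresponding object for $\tilde\pi$.

Write $S^k_{st}=S^k_{st}(\pi)$ and $\Theta_{st}=\sum_{k=1}^3V_{S^k_{st}}$. By Lemma 4, (8) and (9),
$$\|V_{S^k_{st}}\|_{C_b^{5-k}(E_s)}\le C\ell^{kH},\qquad\|V_{S^k_{st}}-V_{\tilde S^k_{st}}\|_{C_b^{5-k}(E_s)}\le C\epsilon\,\ell^{kH-\beta}.\tag{10}$$
The difference vanishes for $k=1$, and $2H-\beta\ge H$. Hence
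$$\|\Theta_{st}\|_{C_b^2(E_s)}\le C\ell^H,\qquad\|\Theta_{st}-\tilde\Theta_{st}\|_{C_b^2(E_s)}\le C\epsilon\,\ell^H.\tag{11}$$

**Step 1: the composition defect.** For $s<u<t$ and $y\in E_s$, put
$$\Delta_{sut}(y)=\Theta_{su}(y)+\Theta_{ut}\big(y+\Theta_{su}(y)\big)-\Theta_{st}(y).$$
We claim that for $y,\tilde y\in E_s$,
$$\|\Delta_{sut}(y)\|\le C\ell^{4H},\qquad\|\Delta_{sut}(y)-\tilde\Delta_{sut}(\tilde y)\|\le C(\|y-\tilde y\|+\epsilon)\,\ell^\gamma.\tag{12}$$

Let $A_k=V_{S^k_{su}}(y)\in E_u$, $A=A_1+A_2+A_3$ and $B_k=V_{S^k_{ut}}$. By definition,
$$V_{h_1\otimes h_2\otimes h_3}=D^2V_{h_3}[V_{h_1},V_{h_2}]+DV_{h_3}[V_{h_1\otimes h_2}].$$
The symmetric part of $S^2_{su}$ is $\frac12x_{su}^{\otimes2}$. Chen's identity $S^k_{st}=\sum_jS^j_{su}\otimes S^{k-j}_{ut}$ therefore gives
$$\Theta_{st}(y)=A+\sum_{k=1}^3B_k(y)+DB_1(y)[A_1+A_2]+\tfrac12D^2B_1(y)[A_1,A_1]+DB_2(y)[A_1].$$
Expanding $B_k(y+A)$ by Taylor's formula to order $3-k$, we obtain
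$$\begin{aligned}\Delta_{sut}(y)={}&DB_1(y)[A_3]+\tfrac12D^2B_1(y)[A+A_1,A_2+A_3]+DB_2(y)[A_2+A_3]\\&+\sum_{k=1}^3\int_0^1\frac{(1-\alpha)^{3-k}}{(3-k)!}\,D^{4-k}B_k(y+\alpha A)[A,\dots,A]\,d\alpha.\end{aligned}$$

All points and directions here lie in $E_u$, so (10) applies. Give $A_k$ and $B_k$ weight $k$. After expanding $A$, each term has total weight at least $4$. This proves the first bound in (12).

For the second, change one factor or evaluation point at a time. At most $4-k$ derivatives of $B_k$ occur, and (10) controls one more. So replacing $y$ by $\tilde y$ costs $C\|y-\tilde y\|\ell^{4H}$, and replacing $S$ by $\tilde S$ costs $C\epsilon\,\ell^{4H-\beta}$. This proves (12).

**Step 2: the remainder.** Let $\phi^\pi_{st}$ be the flow of the ordinary differential equation driven by $X^\pi$. Over a cell $[s,t]$, it is the time-one flow of the bounded Lipschitz vector field $V_{x_{st}}$, which preserves $E_t$. Thus $\phi^\pi_{st}(E_s)\subset E_t$ for all $s\le t$ in $\pi$.

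Fix $r\in\pi$ and $y,\tilde y\in E_r$. For $r\le s\le t$ put
$$W_t=\phi^\pi_{rt}(y),\qquad\tilde W_t=\phi^{\tilde\pi}_{rt}(\tilde y),\qquad R_{st}=W_t-W_s-\Theta_{st}(W_s).$$
If $[s,t]$ is a cell and $h=x_{st}$, then $S^k_{st}=h^{\otimes k}/k!$. Taylor's formula along the flow $e^{\alpha V_h}$ gives
$$R_{st}=\int_0^1\frac{(1-\alpha)^3}{6}\,V_{h^{\otimes4}}(e^{\alpha V_h}W_s)\,d\alpha.\tag{13}$$
By (4) and Lemma 4 with $s=\infty$, this function of $W_s$ has supremum norm and Lipschitz constant at most $C\ell^{4H}$.

For general $s<u<t$, the definitions give
$$\delta R_{sut}=\Delta_{sut}(W_s)+L_{sut}R_{su},\tag{14}$$
where
$$L_{sut}=\int_0^1D\Theta_{ut}\big((1-\alpha)W_u+\alpha(W_s+\Theta_{su}(W_s))\big)\,d\alpha.$$
Here $R_{su}\in E_u$, and by (11) the operator $L_{sut}:E_u\to E$ has norm at most $C\ell^H$.

**Step 3: an a priori bound.** Given $\tau\in(0,1]$, call an interval with endpoints in $\pi$ a *block* if it is a single cell or has length at most $\tau$. Every interval with endpoints in $\pi$ is a union of at most $2T/\tau+2$ consecutive blocks. Indeed, if each block is chosen as long as possible, any two consecutive ones have total length greater than $\tau$.

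On a block of length at most $\tau$, let $M$ be the maximum of $\|R_{st}\|/\ell^{4H}$. Since $4H>1$, Lemma 5 and (12)–(14) give $M\le C+C\tau^HM$, with $C$ independent of $\tau$. For a small fixed $\tau$ we get $M\le C$.

Single cells are covered by (13). So the increment of $W$ over any block is bounded, and hence so is its increment over any interval. In particular $\|R_{st}\|\le C$ when $\ell>\tau$. Altogether, for all $r\le s<t$ in $\pi$,
$$\|R_{st}\|\le C\ell^{4H},\qquad\|W_t-W_s\|\le C\ell^H.\tag{15}$$
The partition $\pi$ was arbitrary, so the same bounds hold for $\tilde R$ and $\tilde W$.

**Step 4: stability.** Let $Z=W-\tilde W$ and $\bar R=R-\tilde R$. We claim that for all $r\le s<t$ in $\pi$,
$$\|Z_t-Z_s\|\le C(\|y-\tilde y\|+\epsilon)\,\ell^H.\tag{16}$$
By (11),
$$\|Z_t-Z_s\|\le C(\|Z_s\|+\epsilon)\,\ell^H+\|\bar R_{st}\|.\tag{17}$$
If $[s,t]$ is a cell of $\pi$, then
$$\|\bar R_{st}\|\le C(\|Z_s\|+\epsilon)\,\ell^\gamma.\tag{18}$$
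For $\tilde\pi=\pi$ this follows from (13). Otherwise it follows from (15), because $\ell^{4H}\le|\pi|^\beta\ell^\gamma$.

Now choose a new $\tau$ and consider a block $[a,b]$ of length at most $\tau$. Let $z$ and $\bar M$ be the maxima of $\|Z_s\|$ and $\|\bar R_{st}\|/\ell^\gamma$ on it. By (14),
$$\delta\bar R_{sut}=\Delta_{sut}(W_s)-\tilde\Delta_{sut}(\tilde W_s)+(L_{sut}-\tilde L_{sut})\tilde R_{su}+L_{sut}\bar R_{su}.$$
By (11), $\|L_{sut}-\tilde L_{sut}\|\le C(z+\epsilon)$ on $E_u$. With (12) and (15), this gives
$$\|\delta\bar R_{sut}\|\le C(z+\epsilon+\tau^H\bar M)\,\ell^\gamma.$$
Since $\gamma>1$, Lemma 5 and (18) give $\bar M\le C(z+\epsilon)$ for small $\tau$. Then (17) gives
$$\|Z_t-Z_s\|\le C(z+\epsilon)\,\ell^H$$
on the block. In particular $z\le\|Z_a\|+C\tau^H(z+\epsilon)$, so $z\le2\|Z_a\|+\epsilon$ for a small fixed $\tau$.

Thus $\|Z_t-Z_s\|\le C(\|Z_a\|+\epsilon)\ell^H$ on the block. For a block that is a single cell, the same estimate follows from (17) and (18). Iterating over the boundedly many blocks proves (16).

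**Step 5: passage to the limit.** Now let $0\le s\le t\le T$ be arbitrary, and consider partitions containing $s$ and $t$. By (16) and common refinement, $\phi^\pi_{st}$ converges uniformly on $E_s$ as $|\pi|\to0$. Call the limit $\phi_{st}:E_s\to E_t$.

By (16) with $\tilde\pi=\pi$, all these maps are $C$-Lipschitz. Hence the flow property $\phi_{ut}\circ\phi_{su}=\phi_{st}$ passes to the limit. By (15), Theorem A and Lemma 4,
$$\|\phi_{st}(y)-y-\Xi_{st}(y)\|\le C(t-s)^{4H},\qquad y\in E_s.$$
So $Y_t=\phi_{0t}(y)$ is a solution, with $\nu=4H$.

Let $Y'$ be another solution starting from $y$, with exponent $\nu$. For $u<v\le t$,
$$\|\phi_{vt}(Y'_v)-\phi_{ut}(Y'_u)\|\le C\|Y'_v-\phi_{uv}(Y'_u)\|=O\big((v-u)^{\min(\nu,4H)}\big).$$
The exponent exceeds $1$, so $u\mapsto\phi_{ut}(Y'_u)$ is constant. Hence $Y'_t=\phi_{0t}(y)=Y_t$.

It remains to prove the rate. Put $Z=Y-Y^\pi$. Letting $|\tilde\pi|\to0$ in (16) gives
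$$\|Z_t-Z_s\|\le C|\pi|^\beta(t-s)^H\qquad\text{for }s<t\text{ in }\pi.$$
The paths $Y$ and $Y^\pi$ are $H$-Hölder on $[0,T]$, uniformly in $\pi$. For $Y^\pi$ this follows from (15) and the bound $\|\dot Y^\pi\|\le C|I|^{H-1}$ on each cell $I$.

If $t-s\le|\pi|$, we get $\|Z_t-Z_s\|\le C(t-s)^H\le C|\pi|^\beta(t-s)^{H-\beta}$. If $t-s>|\pi|$, pass to the first and last points of $\pi$ in $[s,t]$ to get
$$\|Z_t-Z_s\|\le C|\pi|^H+C|\pi|^\beta(t-s)^H\le C|\pi|^\beta(t-s)^{H-\beta}.$$
This proves Theorem B. ∎

### Proof of Theorem C

All $X_t$ and $X^\pi_t$ have norm at most $\kappa T^H$. We may therefore multiply $f$ and $g$ by a smooth cutoff equal to $1$ near $[-\kappa T^H,\kappa T^H]$, and assume that $f,g\in\mathbf F_4$.

Apply Theorem B with $m=3$, $y=0$ and
$$V_h(y)=\big(G(h),\ \operatorname{Re}\omega_h(y^1),\ \operatorname{Im}\omega_h(y^1)\big).$$
This has the required form, since $\omega_h(y)^*=\bar g(y)G(h)\bar f(y)$. The components of $Y^\pi$ are $X^\pi$ and the real and imaginary parts of $\int_0^\cdot f(X^\pi)\,dX^\pi g(X^\pi)$. In particular $Y^1=X$.

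For $K$ of degree $2$ or $3$ we have $V_K=(0,\operatorname{Re}\omega_K,\operatorname{Im}\omega_K)$. So $\mathcal I=Y^2+iY^3$ satisfies
$$\Big\|\mathcal I_v-\mathcal I_u-\sum_{k=1}^3\omega_{\mathbf x^k_{uv}}(X_u)\Big\|\le C(v-u)^{4H}.$$
Since $4H>1$, the corrected Riemann sums converge to $\mathcal I_t-\mathcal I_s$. The error estimate is that of Theorem B. ∎

## 6. Proof of Theorem D

By the ordinary chain rule,
$$\sum_{a+b=k-1}\int_0^1(X^{(n)})^a\,dX^{(n)}(X^{(n)})^b=X_1^k.$$
This settles the exact case. In the non-exact case, it lets us discard every degree $a+b$ on which $c_{ab}$ is constant.

Let $k-1\ge1$ be the highest remaining degree, and put $c_p=c_{p-1,k-p}$ for $1\le p\le k$. These numbers are not all equal. Let $\eta=2^{-n-1}$. By (F3), it suffices to prove that $\|K\|^2\ge c\,\eta^{4H-1}$ for large $n$, where
$$K=\int_{x^{(n+1)}}\Omega-\int_{x^{(n)}}\Omega,\qquad\Omega_w(v)=\sum_{p=1}^kc_p\,w^{\otimes(p-1)}\otimes v\otimes w^{\otimes(k-p)}.$$
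Here $\Omega$ is a tensor-valued one-form on $\mathcal H$, and $x^{(n)}$ is the dyadic interpolation of $x$.

**The leading term.** For each dyadic cell $I$ of length $2^{-n}$, let $w_I=x_{I^-}$. Let $y_I,z_I$ be the increments over its two halves, and let $a_I=\frac12(y_I\otimes z_I-z_I\otimes y_I)$. For $p<r$, write $[a;w]_{pr}$ for the $k$-tensor with $a$ in legs $p,r$ and with $w$ in every other leg.

Over $I$, the two paths bound the triangle with vertices $w_I$, $w_I+y_I$ and $w_I+y_I+z_I$. Green's formula gives
$$K=\sum_I\sum_{p<r}2(c_r-c_p)\iint_{0\le\mu\le\lambda\le1}[a_I;\,w_I+\lambda y_I+\mu z_I]_{pr}\,d\mu\,d\lambda.$$
Expanding the tensor products, we get
$$K=\sum_{p<r}(c_r-c_p)M_{pr}+K',\qquad M_{pr}=\sum_I[a_I;w_I]_{pr}.$$
The remainder $K'$ is a fixed linear combination of sums over $I$ of elementary tensors. Each of these tensors has at least three legs in $\{y_I,z_I\}$, and its other legs equal $w_I$. Since $\|w_I\|\le1$, Lemma 2(a) gives
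$$\|K'\|^2\le C\eta^{6H-1}.\tag{19}$$

**Diagonal terms.** Let $g_j=g_{-j}$ be the correlation of the increments of $x$ over $[0,\eta]$ and $[j\eta,(j+1)\eta]$. Then $g_0=1$. Stationarity of increments and Lemma 2(a), which holds for every $T$, give $\sum_{j\ge1}|g_j|\le\frac12$.

If the cells $I$ and $J$ are $j$ places apart, then
$$\langle a_I,a_J\rangle=\tfrac12\eta^{4H}\big(g_{2j}^2-g_{2j-1}g_{2j+1}\big).$$
For $j=0$ the bracket is at least $\frac34$. The sum of its absolute values over $j\ne0$ is at most $2(\sum_{j\ge1}|g_j|)^2\le\frac12$. By diagonal dominance, the Gram matrix of the $a_I$ is at least $\frac18\eta^{4H}$ times the identity.

The matrix $(\langle w_I,w_J\rangle^{k-2})_{I,J}$ is positive semidefinite. Therefore, for $n\ge1$,
$$\|M_{pr}\|^2=\sum_{I,J}\langle a_I,a_J\rangle\langle w_I,w_J\rangle^{k-2}\ge\tfrac18\eta^{4H}\sum_I\|w_I\|^{2(k-2)}\ge c\,\eta^{4H-1}.\tag{20}$$

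**Cross terms.** If $\{p,r\}$ and $\{p',r'\}$ are disjoint, then $\langle M_{pr},M_{p'r'}\rangle=0$, because $\langle a_I,w_J\otimes w_J\rangle=0$.

Suppose they share exactly one index. Expand the $(I,J)$ term of $\langle M_{pr},M_{p'r'}\rangle$ into four products of inner products. Each product contains:

* one factor pairing $y_I$ or $z_I$ with $y_J$ or $z_J$, whose absolute values sum over $I,J$ to at most $C\eta^{2H-1}$ by Lemma 2(a);
* two factors pairing a half-cell increment with $w_I$ or $w_J$, each at most $\eta^{2H}$ in absolute value by (6) and subadditivity of $u^{2H}$;
* further factors $\langle w_I,w_J\rangle$, each at most $1$ in absolute value.

Hence
$$|\langle M_{pr},M_{p'r'}\rangle|\le C\eta^{6H-1}.\tag{21}$$

Some difference $c_r-c_p$ is nonzero. So (19)–(21) give $\|K\|^2\ge c\,\eta^{4H-1}-C\eta^{6H-1}$, which is the required bound for large $n$. ∎
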